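\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Groth}{\mathfrak{G}}
\newcommand{\hS}{\hat S}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\la}{\lambda}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\Schub}{\mathfrak{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}

\title[Quantum Schubert polynomials and graded $k$-Schur functions]
{From noncommutative quantum Schubert polynomials to graded $k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

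\begin{document}
\begin{abstract}
Lam and Shimozono found a rational substitution carrying quantum Schubert polynomials to $k$-Schur functions at $t=1$. We remove the restriction $t=1$ by replacing the Schur functions in their substitution with Hall--Littlewood vertex operators, which quantize the Toda lattice. The theorem holds for generic $t$ with equivariant and $K$-theoretic parameters as well.
\end{abstract}

\maketitle

\section{The theorems}

\subsection{Noncommutative quantum Schubert polynomials}
Fix $n\ge2$ and let $x_1,\dots,x_n$, $q_1,\dots,q_{n-1}$ be noncommuting variables. Put $E_0(m)=1$ for $m\ge0$, put $E_i(m)=0$ unless $0\le i\le m$, and let
\[
E_i(m)=E_i(m-1)+x_mE_{i-1}(m-1)+q_{m-1}E_{i-2}(m-2).
\]
For $w\in S_n$, the Schubert polynomial $\Schub_w$ is a unique integer combination of the products $\prod_{m=1}^{n-1}e_{i_m}(x_1,\dots,x_m)$ with $0\le i_m\le m$. Let $\Schub^q_w$ be the same combination of the ordered products $E_{i_1}(1)E_{i_2}(2)\cdots E_{i_{n-1}}(n-1)$. If the variables are made to commute, this is the polynomial of Fomin, Gelfand, and Postnikov \cite{FGP}.

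\begin{example}
For $n=3$ one has $\Schub^q_{213}=x_1$, $\Schub^q_{132}=x_1+x_2$, and
\[
\Schub^q_{231}=x_2x_1+q_1,\qquad
\Schub^q_{312}=x_1(x_1+x_2)-x_2x_1-q_1,\qquad
\Schub^q_{321}=x_1(x_2x_1+q_1).
\]
\end{example}

\subsection{Graded $k$-Schur functions}
Let $\Lambda$ be the ring of symmetric functions over $\Q$ in an alphabet $X$, and let $H(z)=\sum_jh_jz^j$. Write $f[X\pm(t-1)/z]$ for the result of the substitution $p_j\mapsto p_j\pm(t^j-1)z^{-j}$ in $f$. The vertex operators of Jing \cite{J} and of Shimozono and Zabrocki \cite{SZ} are
\[
B_jf=[z^j]\,H(z)f[X+(t-1)/z],\qquad
B_\alpha=\prod_{i<j}(1-t\,\mathsf r_{ij})\,B_{\alpha_1}\cdots B_{\alpha_r}\quad(\alpha\in\Z^r).
\]
Here $\mathsf r_{ij}$ raises the $i$-th subscript and lowers the $j$-th. Trailing zeros of $\alpha$ matter. At $t=1$, $B_\alpha$ is multiplication by $s_\alpha=\det(h_{\alpha_i-i+j})$.

Throughout, $k=n-1$. For a partition $\la$ with $\ell$ parts, all at most $k$, the \emph{graded $k$-Schur function} is
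\begin{equation}\label{E:kschur}
s^{(k)}_\la(X;t)=\prod_{i<j\le\min(\ell,\,i+k-\la_i)}(1-t\,\mathsf r_{ij})\,B_{\la_1}\cdots B_{\la_\ell}\cdot1 .
\end{equation}
The $k$-Schur functions originate in \cite{LLM}; formula \eqref{E:kschur} is that of Blasiak, Morse, Pun, and Summers \cite[Theorem 2.4, Proposition 4.7]{BMPS1}. They show that it agrees with the definitions by strong tableaux and by $k$-split polynomials, and that these functions are linearly independent \cite{BMPS1,BMPS2}. We denote their $\Q[t^{\pm1}]$-span by $\Lambda^{(k)}_t$. For generic $t$ it is not closed under multiplication.

\subsection{The substitution}\label{SS:sub}
For $0\le i<n$ let $R_i=(i^{n-i})\in\Z^{n-i}$, and obtain $R_i'\in\Z^{n-i}$ by subtracting $1$ from the last entry. Put $B_{R_n}=1$ and $B_{R'_n}=0$. By Taylor expansion in $t-1$, the $B_\alpha$ act on $\Frac(\Lambda)[[t-1]]$, where the $B_{R_i}$ are invertible. Let $\Phi$ be the algebra map to operators on this space given by
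\begin{align*}
x_i&\longmapsto B_{R_i}^{-1}B_{R'_i}-B_{R_{i-1}}^{-1}B_{R'_{i-1}},\\
q_i&\longmapsto t^{-1}B_{R_i}^{-1}B_{R_{i+1}}B_{R_i}^{-1}B_{R_{i-1}}.
\end{align*}
Suppose $w\in S_n$ has descents $d_1<\dots<d_s$. Put $\hat w(i)=w(i)+n\,\#\{b\mid d_b<i\}$, and define a partition $\la(w)$, by its columns, and an integer $e(w)$:
\[
\la(w)'_j=\sum_{i=j+1}^n\Big\lfloor\frac{\hat w(i)-\hat w(j)}{n}\Big\rfloor,\qquad
e(w)=\sum_{b=1}^s\#\{(i,j)\mid d_b<i<j,\ w(i)>w(j)\}.
\]

\begin{theorem}\label{T:main}
For every $w\in S_n$,
\[
\Phi(\Schub^q_w)\cdot1=t^{-e(w)}\,B_{R_{d_1}}^{-1}\cdots B_{R_{d_s}}^{-1}\,s^{(k)}_{\la(w)}(X;t).
\]
\end{theorem}

At $t=1$ this is the main theorem of Lam and Shimozono \cite{LS1}. Every graded $k$-Schur function is obtained from these by applying powers of $t$ and of the $B_{R_i}$; see \eqref{E:rect}.

\begin{example}
For $n=4$ and $w=1432$ we have $\Schub^q_w=E_1(2)E_2(3)-E_3(3)$, $\la(w)=(2,1,1)$ and $e(w)=1$. The formulae of Sections \ref{S:vertex} and \ref{S:solve} give $\Phi(E_2(3))\cdot1=B_3^{-1}s_1$ and $\Phi(E_3(3))\cdot1=B_3^{-1}\cdot1$. On these vectors $\Phi(E_1(2))$ acts as $B_{22}^{-1}B_{21}+(1-t)h_1^\perp$, which commutes with $B_3$. Hence
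\[
\Phi(\Schub^q_w)\cdot1=B_3^{-1}B_{22}^{-1}(B_{21}s_1-ts_{22})=t^{-1}B_{22}^{-1}B_3^{-1}(s_{211}+ts_{31}),
\]
and indeed $s^{(3)}_{211}(X;t)=s_{211}+ts_{31}$.
\end{example}

\subsection{Equivariant and $K$-theoretic parameters}\label{SS:general}
The theorem of \cite{LS1} has been extended to equivariant homology by Lam and Shimozono \cite{LS2}, to $K$-theory in \cite{IIM,IIN}, and to equivariant $K$-theory by Ikeda, Iwao, Naito, and Yamaguchi \cite{IINY}. These are all statements at $t=1$. We prove Theorem \ref{T:main} in a form that deforms them too.

Take central parameters $a_1,\dots,a_n$ and $\beta_1,\dots,\beta_n$. Let $\partial_p=(a_p-a_{p+1})^{-1}(1-s_p)$ be the divided differences in the $a_i$, and let $g_m(u)=\prod_{j=1}^m(1+\beta_ju)$. Starting from $\chi_0=1$ and $q_0=0$, set
\begin{equation}\label{E:chi}
\chi_m(u)=(u+x_m)\chi_{m-1}(u)+q_{m-1}(1+\beta_{m-1}u)\chi_{m-2}(u),\qquad \psi_m(u)=\frac{\chi_m(u)}{g_m(u)}.
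\end{equation}
Define noncommutative polynomials $\Groth_w$ by
\begin{equation}\label{E:groth}
\begin{aligned}
\Groth_{w_0}&=\psi_1(a_{n-1})\,\psi_2(a_{n-2})\cdots\psi_{n-1}(a_1),\\
\Groth_{s_pw}&=\partial_p(1+\beta_ja_p)\Groth_w\qquad\text{if $s_pw<w$ and $w(j)=p+1$}.
\end{aligned}
\end{equation}
Products such as $\partial_p(1+\beta_ja_p)$ always denote compositions of operators. The definition is consistent by \eqref{E:braid} below.

On the symmetric function side, let $\V=\Frac(\Lambda)[[t-1,a_1,\dots,a_n,\beta_1,\dots,\beta_n]]$. Define operators on $\V$, and for each $k$-bounded partition $\la$ with $\ell$ parts an element $\xi_\la\in\V$, by
\begin{gather*}
\pi f=H(a_1)\,f(a_2,\dots,a_n,ta_1),\qquad
C_d=\partial_d(1+\beta_da_d)\cdots\partial_1(1+\beta_1a_1)\,\pi,\\
\xi_\la=C_{\la_\ell}\cdots C_{\la_2}C_{\la_1}\cdot1 .
\end{gather*}
Formulae \eqref{E:T} and \eqref{E:Phi} below give operators $T_i$ and a substitution $\Phi$ on $\V$. At $a=\beta=0$ they reduce to $B_{R_i}$ and the substitution of Section \ref{SS:sub}.

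\begin{theorem}\label{T:general}
For every $w\in S_n$,
\[
\Phi(\Groth_w)\cdot1=t^{-e(w)}\,T_{d_1}^{-1}\cdots T_{d_s}^{-1}\,\pi^{w(1)-1}\xi_{\la(w)} .
\]
At $a=\beta=0$, $\Groth_w$ becomes $\Schub^q_w$ and $\xi_\la$ becomes $s^{(k)}_\la(X;t)$.
\end{theorem}

The equivariant homology and equivariant $K$-theory statements are the cases $t=1$, $\beta_j=0$ and $t=1$, $\beta_j=1$. Appendix \ref{S:dict} gives the changes of variables.

The proof in \cite{LS1} passes through the geometry of the affine Grassmannian. Ours is algebraic and has three steps. First, we solve \eqref{E:chi} by orthogonal polynomials whose moments are vertex operators. Second, we let the affine symmetric group act with the twisted periodicity $a_{i+n}=ta_i$. This action commutes with the vertex operators, and its divided differences generate the graded $k$-Schur functions from $1$. Third, we prove the theorem for $w_0$, one factor $\psi_m$ at a time, and descend by divided differences. Section \ref{S:toda} then shows that the $\Phi(x_i)$ and $\Phi(q_i)$ quantize the Toda lattice, and deduces a $t$-analogue of Peterson's isomorphism.

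\begin{remark}
At $t=1$, the construction of affine Schubert classes by divided differences acting on symmetric functions is found in \cite{LS3,ISY}. The idea of intertwining Demazure operators on the two sides is used in \cite{IINY}. The periodicity $a_{i+n}=ta_i$ is familiar from double affine Hecke algebras, and corresponds to the deformed affine Cartan matrix of Elias \cite{E}. The last assertion of Theorem \ref{T:general} says that graded $k$-Schur functions are the Schubert classes of this deformation. It is thus an algebraic $t$-analogue of Lam's theorem \cite{L}.
\end{remark}

\subsection{Further directions}
We do not give a geometric meaning to $\xi_\la$ for generic $t$, and we do not treat other Dynkin types; our deformation uses the fact that the affine diagram of type $A$ is a cycle. It would be interesting to know which positivity properties of $s^{(k)}_\la(X;t)$ persist for $\xi_\la$.

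\section{Vertex operators}\label{S:vertex}

\subsection{Moments and Hankel determinants}
Elements of $\Sc=\Q[[t-1,a,\beta]]$ are called scalars. Let $A(z)=\prod_{i=1}^n(z-a_i)$. We expand $1/A(z)$ in powers of $z^{-1}$, and $1/(u-z)$ in powers of $u^{-1}$. For $j\ge0$ define an $\Sc$-linear operator on $\V$ by
\[
\mu_jf=\Res_z\frac{z^jH(z)}{A(z)}\,f[X+(t-1)/z],
\]
where $\Res_z$ is the coefficient of $z^{-1}$. At $a=0$ we have $\mu_j=B_{k-j}$. In general,
\begin{equation}\label{E:muvac}
\mu_j\cdot1=\sum_{i=1}^n\frac{a_i^jH(a_i)}{A'(a_i)}.
\end{equation}
On polynomials in a specified list of variables $z_1,\dots,z_r$, let $\LL$ be the $\Sc$-linear map $z_1^{j_1}\cdots z_r^{j_r}\mapsto\mu_{j_1}\cdots\mu_{j_r}$. For $f_1,\dots,f_r\in\Sc[z]$ put
\[
\langle f_1,\dots,f_r\rangle=\LL\Big(\prod_if_i(z_i)\prod_{i<j}(z_i-tz_j)\Big).
\]
The substitution $X\mapsto X+(t-1)/z$ has the effect
\begin{equation}\label{E:H}
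H(y)\longmapsto H(y)\,\frac{z-y}{z-ty},
\end{equation}
and therefore
\begin{equation}\label{E:res}
\langle f_1,\dots,f_r\rangle f=\Res_{z_1}\cdots\Res_{z_r}\prod_{i<j}(z_i-z_j)\prod_i\frac{f_i(z_i)H(z_i)}{A(z_i)}\;f\Big[X+(t-1)\sum_iz_i^{-1}\Big].
\end{equation}
In particular $\langle f_1,\dots,f_r\rangle$ is alternating. Set
\[
\BB_r[g]=\langle g,zg,\dots,z^{r-1}g\rangle,\qquad \BB'_r[g]=\langle g,zg,\dots,z^{r-2}g,z^rg\rangle,
\]
with $\BB_0[g]=1$ and $\BB'_0[g]=0$. At $a=0$ we have $\BB_{n-m}[1]=B_{R_m}$ and $\BB'_{n-m}[1]=B_{R'_m}$. For $0\le r\le n$ and any $m$, the operator $\BB_r[g_m]$ is invertible, since modulo the maximal ideal of $\Sc$ it is multiplication by $s_{R_{n-r}}\ne0$. Evaluating the residues in \eqref{E:res} gives
\begin{equation}\label{E:vac}
\BB_r[g]\cdot1=\sum_{I\subset[1,n],\ |I|=r}\frac{\prod_{i\in I}g(a_i)H(a_i)}{\prod_{i\in I,\,j\notin I}(a_i-a_j)} .
\end{equation}

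\subsection{Hamiltonians and rectangle operators}
Define commuting operators $P_i$ by
\[
P(u)f=\sum_{i\ge0}u^{n-i}P_if=A(u)\,f[X-(t-1)/u].
\]
By \eqref{E:H},
\begin{equation}\label{E:P}
P(u)\,\BB_r[g]=\BB_r\Big[g(z)\frac{u-tz}{u-z}\Big]P(u).
\end{equation}
Let $\Theta_m$ be the automorphism of $\V$ that multiplies $\beta_{m+1},\dots,\beta_n$ by $t$. For $0\le m\le n$ put
\begin{equation}\label{E:T}
U_m=\BB_{n-m}[g_m],\qquad Y_m=-U_m^{-1}\BB'_{n-m}[g_m],\qquad T_m=U_m\Theta_m,
\end{equation}
and
\begin{equation}\label{E:Z}
\begin{aligned}
W_m(u)&=\BB_{n-m}\Big[\frac{g_m(z)}{u-z}\Big]P(u),\\
Z_m(u)&=U_m^{-1}W_m(u)=u^m+(P_1-Y_m)u^{m-1}+\cdots.
\end{aligned}
\end{equation}
The last two are Laurent series in $u^{-1}$. Since $\Theta_m$ commutes with $U_m$ and $W_m(u)$, we have $T_mZ_m(u)=W_m(u)\Theta_m$. By \eqref{E:vac},
\begin{equation}\label{E:Wvac}
W_m(u)\cdot1=\sum_{|I|=n-m}\frac{\prod_{i\in I}g_m(a_i)H(a_i)\prod_{j\notin I}(u-a_j)}{\prod_{i\in I,\,j\notin I}(a_i-a_j)}.
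\end{equation}
This is a polynomial in $u$ of degree $m$, with coefficients symmetric in $a_1,\dots,a_n$.

\subsection{Commutation relations}
The next lemma extends relations among the $B_\alpha$ due to Shimozono and Zabrocki \cite{SZ} and to Lapointe and Morse \cite{LM}, which also occur in the quantum $Q$-system \cite{DK}. As in the first two papers, the proof moves variables from one block to another. Coefficients may be Laurent series in $u^{-1}$.

\begin{lem}\label{L:comm}
If $0\le s\le r$ and $f$ is a polynomial of degree at most $r-s+1$, then
\[
\BB_r[g]\;\BB_s[g(z)f(tz)]=t^{s(r-s)}\,\BB_s[gf]\;\BB_r[g].
\]
\end{lem}
\begin{proof}
We may assume $s\ge1$. Use the variables $z_1,\dots,z_r,y_1,\dots,y_s$ in this order. For polynomials $f_i(z)$ whose coefficients are polynomials in the $y_j$, put
\[
\{f_1\wedge\dots\wedge f_r\}=\LL\Big(\prod_if_i(z_i)g(z_i)\prod_{i<i'}(z_i-tz_{i'})\prod_jy_j^{j-1}g(y_j)\prod_{j<j'}(y_j-ty_{j'})\Big).
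\]
This is well defined by the alternating property. Let $\Pi(z)=\prod_j(z-ty_j)$ and
\[
\omega_b=f\wedge zf\wedge\dots\wedge z^{b-1}f\wedge\Pi\wedge z\Pi\wedge\dots\wedge z^{r-b-1}\Pi .
\]
In $\{\omega_b\}$, the factors $\Pi(z_i)$ join $z_{b+1},\dots,z_r,y_1,\dots,y_s$ into a single alternating block. Apart from the common factor $g$, its entries are
\[
\Pi^*,\ z\Pi^*,\ \dots,\ z^{r-b-1}\Pi^*,\ 1,\ z,\ \dots,\ z^{s-1},\qquad\text{where }\Pi^*(z)=\prod_{i\le b}(z_i-tz).
\]
All have degree less than $r$. For $b=s-1$ there are $r+1$ of them, so $\{\omega_{s-1}\}=0$. For $b=s$ their wedge is $t^{s(r-s)}\,1\wedge\dots\wedge z^{r-1}$, so $\{\omega_s\}$ is the right side of the lemma.

The determinant of multiplication by $f$ modulo $\Pi$ is $\prod_jf(ty_j)$. Hence, among polynomials of degree at most $r$,
\[
\omega_s\wedge z^{r-s}\Pi=\prod_jf(ty_j)\;1\wedge z\wedge\dots\wedge z^r.
\]
Contract with the functional that takes the coefficient of $z^r$. On the left only $z^{s-1}f$ and $z^{r-s}\Pi$ contribute, and we get
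\[
\omega_s+c\,\omega_{s-1}=\prod_jf(ty_j)\;1\wedge\dots\wedge z^{r-1},
\]
where $\pm c$ is a coefficient of $f$. Now apply $\{\ \}$.
\end{proof}

\begin{prop}\label{P:comm}
For $0\le m\le m'\le n$, the operator $T_{m'}$ commutes with $Z_m(u)$, and
\begin{equation}\label{E:TT}
T_mT_{m'}=t^{(m'-m)(n-m')}\,T_{m'}T_m .
\end{equation}
\end{prop}
\begin{proof}
Put $r=n-m$, $s=n-m'$, $g=g_m/(u-z)$ and $f=(u-z)g_{m'}/g_m$. By \eqref{E:P} and Lemma \ref{L:comm},
\[
W_m(u)\Theta_m\,T_{m'}=\BB_r[g]\,\BB_s[g(z)f(tz)]\,P(u)\Theta_m\Theta_{m'}=t^{s(r-s)}\,T_{m'}\,W_m(u)\Theta_m .
\]
The coefficient of $u^m$ is \eqref{E:TT}. The other claim follows from $Z_m(u)=T_m^{-1}W_m(u)\Theta_m$.
\end{proof}

\section{Solution of the Toda recurrence}\label{S:solve}
The general substitution is the $\Sc$-linear algebra map given by
\begin{equation}\label{E:Phi}
\begin{aligned}
\Phi(q_i)&=t^{-1}\,U_i^{-1}\,\BB_{n-i-1}[g_i]\;\BB_{n-i}[g_{i-1}]^{-1}\,U_{i-1},\\
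\Phi(x_i)&=Y_{i-1}-Y_i-\beta_{i-1}\Phi(q_{i-1}).
\end{aligned}
\end{equation}
We adapt the classical derivation of the three-term recurrence for orthogonal polynomials. Compare \cite{RR} for Toda chains with noncommuting moments, and \cite{IM} for recurrences of the form \eqref{E:chi}.

Let $y$ be a central variable. For operators $O_j$ write $\int\sum_jO_jy^j=\sum_jO_j\mu_j$. The polynomial $p_s^g(y)=\BB_s[(z-ty)g(z)]$ has degree $s$ and leading coefficient $(-t)^s\BB_s[g]$. Directly from the definition of $\langle\ \rangle$,
\begin{equation}\label{E:orth}
\int p^g_s(y)g(y)\varphi(y)=\langle g,zg,\dots,z^{s-1}g,\varphi g\rangle .
\end{equation}
This vanishes for $\varphi=y^j$ with $j<s$. It equals $\BB_{s+1}[g]$ for $\varphi=y^s$, and $\BB'_{s+1}[g]$ for $\varphi=y^{s+1}$. For $\varphi=1/(u-y)$ it equals $\BB_{s+1}[g/(u-z)]$, because
\[
(u-z)\wedge z(u-z)\wedge\dots\wedge z^{s-1}(u-z)\wedge1=1\wedge z\wedge\dots\wedge z^s .
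\]

\begin{lem}\label{L:unique}
Let $r\le n$. If $\rho(y)$ has degree less than $r$ and $\int\rho(y)g_m(y)y^j=0$ for $0\le j<r$, then $\rho=0$.
\end{lem}
\begin{proof}
The leading coefficients of the $p_s^{g_m}$ are invertible, so $\rho=\sum_{s<r}O_sp_s^{g_m}$. The conditions for $j=0,1,\dots$ give successively $O_j\BB_{j+1}[g_m]=0$, that is, $O_j=0$.
\end{proof}

For $0\le m<n$ and $r=n-m$ put $\phi_m=U_m^{-1}p^{g_m}_{r-1}(y)g_m(y)$, and put $\phi_n=0$. By \eqref{E:orth}, for $m<n$,
\begin{equation}\label{E:moments}
\int\phi_my^j=\delta_{j,r-1}\ \ (j<r),\qquad \int\phi_my^r=-Y_m,\qquad \Big(\int\frac{\phi_m}{u-y}\Big)P(u)=Z_m(u).
\end{equation}

\begin{prop}\label{P:rec}
Let $f\in\V$ be such that $Z_0(u)f$ and $Z_1(u)f$ are polynomials in $u$. Then $\Phi(\chi_m(u))f=Z_m(u)f$ for $0\le m\le n$.
\end{prop}
\begin{proof}
Let $1\le m<n$ and $r=n-m$. We first show that
\begin{equation}\label{E:three}
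\phi_{m+1}=(y+\Phi(x_{m+1}))\,\phi_m+\Phi(q_m)(1+\beta_my)\,\phi_{m-1}.
\end{equation}
The right side minus the left has the form $\rho(y)g_m(y)$ with $\deg\rho\le r$. The coefficient of $y^r$ in $\rho$ is
\[
(-t)^{r-1}U_m^{-1}\BB_{r-1}[g_m]+(-t)^r\,\Phi(q_m)U_{m-1}^{-1}\BB_r[g_{m-1}],
\]
which is zero by \eqref{E:Phi}. By \eqref{E:moments}, $\int\rho g_my^j$ is $0$ for $j<r-2$ and $1-1$ for $j=r-2$. For $j=r-1$ it is $-Y_m+\Phi(x_{m+1})+\beta_m\Phi(q_m)+Y_{m+1}=0$. Lemma \ref{L:unique} gives \eqref{E:three}.

Divide \eqref{E:three} by $u-y$, apply $\int$, and multiply by $P(u)$ on the right. We have $y/(u-y)=u/(u-y)-1$, $\int\phi_{m-1}=0$, $\int\phi_m=\delta_{m,n-1}$ and $Z_n(u)=P(u)$. So for all $1\le m<n$,
\[
Z_{m+1}(u)=(u+\Phi(x_{m+1}))Z_m(u)+\Phi(q_m)(1+\beta_mu)Z_{m-1}(u).
\]
It remains to compare initial values. By \eqref{E:Z} and the hypothesis, $Z_0(u)f=f$ and $P_1f=Y_0f$. Then $Z_1(u)f=(u+P_1-Y_1)f=(u+\Phi(x_1))f$.
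\end{proof}

\section{Affine Schubert classes at generic $t$}

\subsection{Twisted divided differences}
Let $\hS_n=S_n\ltimes\Z^n$ be the group of bijections $v$ of $\Z$ with $v(i+n)=v(i)+n$, written in window notation $[v(1),\dots,v(n)]$. It is generated by the simple reflections $s_p=s_{p+n}$ and the rotation $\pi:i\mapsto i+1$. Its length function is $\ell(v)=\sum_{j=1}^n\inv_j(v)$, where $\inv_j(v)=\#\{i\in\Z\mid i<j,\ v(i)>v(j)\}$. Put
\[
\kappa_j(v)=\sum_{i=j+1}^n\Big\lfloor\frac{v(i)-v(j)}n\Big\rfloor,\qquad \kappa_{>m}=\kappa_{m+1}+\dots+\kappa_n .
\]
Call $v$ \emph{Grassmannian} if its window is increasing. In that case $\inv_j(v)=\kappa_j(v)$.

Extend the parameters to all integer subscripts by
\[
a_{i+n}=ta_i,\qquad\beta_{j+n}=t^{-1}\beta_j .
\]
Let $S_n$ act on $\V$ by permuting $a_1,\dots,a_n$. Let the translation that adds $n$ to the $i$-th window entry act by $f\mapsto H(a_i)f(\dots,ta_i,\dots)$. This defines an action of $\hS_n$, linear over $t$ and the $\beta_j$, with $va_i=a_{v(i)}v$. The rotation $\pi$ acts as in Section \ref{SS:general}. Thus $\partial_p=\pi^{p-1}\partial_1\pi^{1-p}$ acts on $\V$ for all $p\in\Z$, and $\partial_{p+n}=t^{-1}\partial_p$.

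\begin{lem}\label{L:equiv}
The operators $\mu_j$, $P_i$ and $\Theta_m$ commute with $\hS_n$ and with all $\partial_p$.
\end{lem}
\begin{proof}
They commute with the $a_i$ and with $S_n$, and $\Theta_m$ clearly commutes with translations. By \eqref{E:H}, moving $H(a_i)$ to the left through $\mu_j$ multiplies $1/A(z)$ by $(z-a_i)/(z-ta_i)$. This is exactly the effect of $a_i\mapsto ta_i$ on $1/A(z)$. The computation for $P(u)$ is the same with the factors inverted.
\end{proof}

Define operators $D_v$ for $v\in\hS_n$ as follows. Put $D_{\pi^c}=\pi^c$. If $s_pv>v$, choose $p$ in its class modulo $n$ so that $j=v^{-1}(p+1)$ lies in $[1,n]$, and put
\begin{equation}\label{E:D}
D_{s_pv}=\partial_p(1+\beta_ja_p)\,D_v .
\end{equation}
We call $j$ the \emph{label} of this step. The step raises $\inv_j$ by one and fixes the other $\inv_i$. Adding $n$ to both $p$ and $j$ multiplies $\partial_p(1+\beta_ja_p)$ by $t^{-1}$.

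The result does not depend on the reduced word. Commutation moves preserve labels. The two sides of a braid move carry labels $j,j',j'$ and $j',j',j$, so they involve the same power of $t$, and it suffices to know that
\begin{equation}\label{E:braid}
\partial_1(1+\gamma a_1)\partial_2(1+\gamma a_2)\partial_1(1+\beta a_1)
=\partial_2(1+\beta a_2)\partial_1(1+\gamma a_1)\partial_2(1+\gamma a_2).
\end{equation}
Both sides equal $\partial_1\partial_2\partial_1(1+\beta a_1)(1+\gamma a_1)(1+\gamma a_2)$. For the right side, use $\partial_2a_2\partial_1\partial_2=\partial_2(\partial_1a_1-1)\partial_2=\partial_2\partial_1\partial_2a_1$. We also have $D_{\pi v}=\pi D_v$.

Suppose that $\ell(vy)=\ell(v)+\ell(y)$ and $y^{-1}([1,n])\subset[1-n,n]$. Right multiplication by $y$ turns a step of $v$ with label $j$ into a step with label $y^{-1}(j)$. Hence
\begin{equation}\label{E:factor}
D_v^y\,D_y=t^N D_{vy},\qquad N=\sum_{1\le j\le n,\ y^{-1}(j)\le0}\inv_j(v),
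\end{equation}
where $D^y_v$ is $D_v$ with $\beta_j$ replaced by $\beta_{y^{-1}(j)}$ for $1\le j\le n$.

For Grassmannian $v$, define $\xi_v=D_v\cdot1$. For $1\le d\le k$ let
\[
c_d=s_d\cdots s_1\pi=[1,\dots,d,d+2,\dots,n,n+d+1].
\]
If $v$ is Grassmannian and fixes $1,\dots,d$, then the same is true of $c_dv$, and the steps $s_1,\dots,s_d$ increase length and have labels $1,\dots,d$. So $v_\la=c_{\la_\ell}\cdots c_{\la_1}$ is Grassmannian, with
\[
\kappa_j(v_\la)=\la'_j,\qquad D_{v_\la}=C_{\la_\ell}\cdots C_{\la_1},\qquad\xi_{v_\la}=\xi_\la .
\]
This is the usual parametrization by $k$-bounded partitions \cite{BB}: each Grassmannian $v$ equals $\pi^{v(1)-1}v_\la$ for a unique $\la$.

\subsection{Explicit representatives}

\begin{lem}\label{L:row}
Let $1\le d\le k$ and let $f\in\V$ be symmetric in $a_1,\dots,a_d$.
\begin{enumerate}
\item $C_df$ is symmetric in $a_1,\dots,a_{d+1}$, and
\[
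C_df=\sum_{i=1}^{d+1}\frac{g_d(a_i)H(a_i)\,f(a_1,\dots,\widehat{a_i},\dots,a_n,ta_i)}{\prod_{j\le d+1,\,j\ne i}(a_i-a_j)} .
\]
\item If $0\le j\le m<d$ and $\varphi(u)=u^j/\prod_{i=2}^{m+1}(1+\beta_iu)$, then $C_d\,\varphi(a_1)f=\varphi(a_1)\,C_df$.
\end{enumerate}
\end{lem}
\begin{proof}
For any $G$ symmetric in $a_2,\dots,a_{d+1}$ we have $\partial_da_d\partial_{d-1}\cdots\partial_1G=\partial_d\cdots\partial_1a_1G$. To see this, move the variable to the right using $a_{p+1}\partial_p=\partial_pa_p-1$. In the term that omits $\partial_p$, the operator $\partial_{p+1}$ reaches $G$ and kills it. By induction on $d$,
\begin{equation}\label{E:row}
\partial_d(1+\beta_da_d)\cdots\partial_1(1+\beta_1a_1)G=\partial_d\cdots\partial_1\,g_d(a_1)G .
\end{equation}
Take $G=\pi f$. Then (1) is Lagrange's formula for an iterated divided difference.

For (2), put $\theta=(\varphi(a_2)-\varphi(a_1))/(a_1-a_2)$. By the Leibniz rule for $\partial_1$ and the symmetry of $G$, the difference of the two sides is
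\[
(1+\beta_1a_1)\,G\cdot\partial_d(1+\beta_da_d)\cdots\partial_2(1+\beta_2a_2)\,\theta .
\]
By \eqref{E:row} with shifted subscripts, the last factor is $\partial_d\cdots\partial_2$ applied to $\theta\prod_{i=2}^d(1+\beta_ia_2)$. This expression does not involve $a_3,\dots,a_{d+1}$, and it is a polynomial in $a_2$ of degree at most $(m-1)+(d-1-m)=d-2$. So the $d-1$ divided differences kill it.
\end{proof}

\begin{prop}\label{P:catalan}
We have $\xi_\la=\LL(K_\la)\cdot1$, where
\[
K_\la(z_1,\dots,z_\ell)=\prod_{i=1}^\ell\Big(g_{\la_i}(z_i)\prod_{j=i+1}^{i+k-\la_i}(z_i-tz_j)\Big)
\]
and $tz_{\ell+p}$ stands for $a_{n+1-p}$ when $p\ge1$. In particular, $\xi_\la$ reduces to $s^{(k)}_\la(X;t)$ at $a=\beta=0$.
\end{prop}
\begin{proof}
The claim is clear for the empty partition. Assume it for $\la$, and append a last part $d$. The only $a_j$ occurring in $K_\la$ have $j\ge d+2$. For $i\le d+1$, the substitution in Lemma \ref{L:row}(1) sends these $a_j$ to $a_{j+1}$ if $j<n$, and sends $a_n$ to $ta_i$. Thus it sends $tz_{\ell+1}$ to $ta_i$, and $tz_{\ell+1+p}$ to $a_{n+1-p}$. The new row contributes the factor $g_d(z_{\ell+1})\prod_{j=d+2}^n(z_{\ell+1}-a_j)$. By Lemmas \ref{L:equiv} and \ref{L:row}(1),
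\[
C_d\xi_\la=\sum_{i=1}^n\frac{1}{A'(a_i)}\,\LL\big(K_{(\la,d)}(z_1,\dots,z_\ell,a_i)\big)H(a_i),
\]
the terms with $i>d+1$ being zero. By \eqref{E:muvac} this is $\LL(K_{(\la,d)})\cdot1$.

At $a=\beta=0$ we have $K_\la=\prod_iz_i^{k-\la_i}\prod(1-tz_j/z_i)$, the second product being over the pairs in \eqref{E:kschur}. Since $\mu_j=B_{k-j}$, the ratio $z_j/z_i$ acts as $\mathsf r_{ij}$.
\end{proof}

\subsection{$k$-rectangles}
Let $\tau_m=[1,\dots,m,m+1+n,\dots,2n]$ for $0\le m\le n$, and $\sigma_m=[2,\dots,m+1,1,m+2,\dots,n]$ for $1\le m\le k$. Then
\begin{equation}\label{E:special}
\xi_{\tau_m}=U_m\cdot1,\qquad \xi_{\sigma_m\tau_m}=\frac{W_m(u)\cdot1}{g_m(u)}\bigg|_{u=a_1}.
\end{equation}
The first formula is immediate for $m=n$, and follows from \eqref{E:vac} for $m=0$. Let $1\le m\le k$ and $s\le n-m$. Then $K_{(m^s)}$ is $\prod_{i<j\le s}(z_i-tz_j)$ times, for each $i$, the product of $g_m(z_i)\prod_{j=m+s+1}^n(z_i-a_j)$ with a monic polynomial in $z_i$ of degree $i-1$. By the alternating property,
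\[
\xi_{(m^s)}=\BB_s\Big[g_m(z)\prod_{j=m+s+1}^n(z-a_j)\Big]\cdot1 .
\]
Since $\tau_m=c_m^{n-m}$, the first formula follows. Since $\sigma_m\tau_m=\pi c_m^{n-m-1}$, formula \eqref{E:vac} gives
\[
\xi_{\sigma_m\tau_m}=H(a_1)\sum_{J\subset[2,n],\ |J|=n-m-1}\frac{\prod_{i\in J}g_m(a_i)H(a_i)}{\prod_{i\in J,\,j\in[2,n]\setminus J}(a_i-a_j)} .
\]
At $u=a_1$ only the sets $I=\{1\}\cup J$ contribute to \eqref{E:Wvac}, and the second formula follows.

For $y=\tau_m$ or $y=\sigma_m\tau_m$, each inversion of $y$ has both of its values in $[1,n]$, after a shift by a multiple of $n$. So $\ell(vy)=\ell(v)+\ell(y)$ for all Grassmannian $v$, and \eqref{E:factor} applies. We have $D_v^{\tau_m}=\Theta_mD_v\Theta_m^{-1}$, so $T_m\xi_v=D_v^{\tau_m}U_m\cdot1$ by Lemma \ref{L:equiv}. Therefore
\begin{equation}\label{E:rect}
T_m\,\xi_v=t^{\kappa_{>m}(v)}\,\xi_{v\tau_m}\qquad(0\le m\le n).
\end{equation}
At $a=\beta=0$ this is the $k$-rectangle property of Lapointe and Morse \cite{LM}.

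We now define $\xi_v$ for \emph{all} $v\in\hS_n$ by requiring \eqref{E:rect}. Multiplying $v$ on the right by enough of $\tau_1,\dots,\tau_{n-1}$ makes it Grassmannian, and the $T_m$ are invertible, so this determines $\xi_v$. It is consistent because the operators $v\mapsto t^{\kappa_{>m}(v)}v\tau_m$ satisfy the relations \eqref{E:TT}. Indeed, $\kappa_j(v\tau_m)-\kappa_j(v)$ is $n-m$ for $j\le m$ and $0$ otherwise. The identity $\pi\xi_v=\xi_{\pi v}$ continues to hold.

\section{The substitution in terms of Schubert classes}
Each $\xi_v$ is obtained from $1$ by applying some $D_{v'}$, some $T_m^{-1}$ with $m\ge1$, and a power of $t$. These commute with $Z_0(u)$ and $Z_1(u)$, by Lemma \ref{L:equiv} and Proposition \ref{P:comm}. In view of \eqref{E:Wvac}, Proposition \ref{P:rec} applies:
\begin{equation}\label{E:chiZ}
\Phi(\chi_m(u))\,\xi_v=Z_m(u)\,\xi_v\qquad(v\in\hS_n,\ 0\le m\le n).
\end{equation}

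\begin{prop}\label{P:cycle}
Let $1\le m\le k$, and let $v\in\hS_n$ satisfy $v(j+1)=v(j)+1$ for $1\le j\le m$. Then
\[
\Phi(\psi_m(a_{v(1)}))\,\xi_v=\xi_{v\sigma_m}.
\]
\end{prop}
\begin{proof}
Let $m'>m$. Then $T_{m'}$ commutes with $Z_m(u)$ and $g_m(u)$, $\tau_{m'}$ commutes with $\sigma_m$, and $\kappa_{>m'}(v\sigma_m)=\kappa_{>m'}(v)$. By \eqref{E:rect} and \eqref{E:chiZ}, the statements for $v$ and $v\tau_{m'}$ are equivalent. So are the statements for $v$ and $\pi v$. We may therefore assume $v=v_\la$. As $v$ fixes $1,\dots,m+1$, we have $\kappa_1(v)=\dots=\kappa_{m+1}(v)$, so every part of $\la$ exceeds $m$.

Let $y=\sigma_m\tau_m$. Then $vy$ is Grassmannian, and \eqref{E:factor} gives
\begin{equation}\label{E:key}
D^y_v\,\xi_y=t^N\xi_{vy}=T_m\,\xi_{v\sigma_m},
\end{equation}
because $N=\kappa_1(v)+\kappa_{>m+1}(v)=\kappa_{>m}(v\sigma_m)$. Here $D^y_v$ is the product $C_{\la_\ell}\cdots C_{\la_1}$ formed with the parameters
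\[
(t\beta_{m+1},\ \beta_1,\dots,\beta_m,\ t\beta_{m+2},\dots,t\beta_n)
\]
in place of $(\beta_1,\dots,\beta_n)$. For $d>m$ this replacement has the same effect on $g_d$ as $\Theta_m$ does. Hence $D^y_v\cdot1=\Theta_m\xi_v$ by Proposition \ref{P:catalan}.

Let $W_{m,j}$ be the coefficient of $u^j$ in $W_m(u)$. By \eqref{E:special},
\[
\xi_y=\sum_{j=0}^m\frac{a_1^j}{g_m(a_1)}\,W_{m,j}\cdot1,
\]
and each $W_{m,j}\cdot1$ is symmetric. With the new parameters, the denominator in Lemma \ref{L:row}(2) is exactly $g_m$. Applying Lemma \ref{L:row} to each factor of $D_v^y$ in turn, we obtain
\[
D^y_v\,\xi_y=\sum_{j=0}^m\frac{a_1^j}{g_m(a_1)}\,D^y_vW_{m,j}\cdot1=\sum_{j=0}^m\frac{a_1^j}{g_m(a_1)}\,W_{m,j}\Theta_m\xi_v .
\]
By \eqref{E:chiZ} and $W_m(u)\Theta_m=T_mZ_m(u)$, this is $T_m\Phi(\psi_m(a_1))\xi_v$. Compare with \eqref{E:key}.
\end{proof}

\begin{lem}\label{L:descent}
If $w\in S_n$, $s_pw<w$ and $w(j)=p+1$, then $\partial_p(1+\beta_ja_p)\xi_w=\xi_{s_pw}$.
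\end{lem}
\begin{proof}
Let $T=T_{n-1}\cdots T_1$ and $v=w\tau_1\cdots\tau_{n-1}$, so that $v(i)=w(i)+(i-1)n$. Both $v$ and $s_pv$ are Grassmannian. Passing from $w$ to $s_pw$ raises $\kappa_j$ by one and fixes the other $\kappa_i$, so $s_pv>v$. With $M=\sum_i(i-1)\kappa_i(w)$, formula \eqref{E:rect} gives
\[
T\xi_w=t^M\xi_v,\qquad T\xi_{s_pw}=t^{M+j-1}\xi_{s_pv}.
\]
The representative required in \eqref{E:D} is $p+(j-1)n$, so $\xi_{s_pv}=t^{1-j}\partial_p(1+t^{j-1}\beta_ja_p)\xi_v$. Since $T\beta_j=t^{j-1}\beta_jT$, we get $T\partial_p(1+\beta_ja_p)\xi_w=T\xi_{s_pw}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:general} and \ref{T:main}]
For $1\le r\le n$ let $w^{(r)}=[r,r+1,\dots,n,r-1,\dots,1]$. Then $w^{(1)}$ is the identity, $w^{(n)}=w_0$, and $w^{(r+1)}=w^{(r)}\sigma_{n-r}$. By Proposition \ref{P:cycle},
\[
\Phi(\psi_{n-r}(a_r))\,\xi_{w^{(r)}}=\xi_{w^{(r+1)}}.
\]
Hence $\Phi(\Groth_{w_0})\cdot1=\xi_{w_0}$. For a word $F$ in the $x_i$ and $q_i$, the element $\Phi(F)\cdot1$ is symmetric in $a_1,\dots,a_n$. So the map $F\mapsto\Phi(F)\cdot1$ commutes with $\partial_1,\dots,\partial_{n-1}$. By \eqref{E:groth} and Lemma \ref{L:descent},
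\begin{equation}\label{E:master}
\Phi(\Groth_w)\cdot1=\xi_w\qquad\text{for all }w\in S_n.
\end{equation}
The element $\hat w=w\tau_{d_1}\cdots\tau_{d_s}$ is Grassmannian and equals $\pi^{w(1)-1}v_{\la(w)}$. Also $\sum_b\kappa_{>d_b}(w)=-e(w)$. So \eqref{E:rect} gives $T_{d_s}\cdots T_{d_1}\xi_w=t^{-e(w)}\pi^{w(1)-1}\xi_{\la(w)}$, which is the formula of Theorem \ref{T:general}.

The specialization of $\xi_\la$ is Proposition \ref{P:catalan}. At $\beta=0$ we have $\psi_m(u)=\sum_iE_i(m)u^{m-i}$. So at $a=\beta=0$, $\Groth_w$ is an integer combination of the products $E_{i_1}(1)\cdots E_{i_{n-1}}(n-1)$. To find the coefficients, set $q=0$ and let the $x_i$ commute. Then \eqref{E:groth} at $\beta=0$ is the recursion for the double Schubert polynomials $\Schub_w(x;-a)$. The coefficients are therefore those of $\Schub_w$, and $\Groth_w$ specializes to $\Schub^q_w$. Finally, $\pi$ and $\Theta_m$ act trivially at $a=\beta=0$, and Theorem \ref{T:main} follows.
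\end{proof}

\section{The quantized Toda lattice and Peterson's isomorphism}\label{S:toda}
In this section $a=\beta=0$, so $T_m=U_m=B_{R_m}$. Let $\TT$ be the $\Q[t^{\pm1}]$-algebra generated by the $x_i$ and $q_i$, subject to
\begin{gather*}
x_iq_i=t\,q_ix_i,\qquad q_ix_{i+1}=t\,x_{i+1}q_i,\qquad q_iq_{i+1}=t\,q_{i+1}q_i,\\
x_ix_{i+1}-x_{i+1}x_i=(1-t)q_i,
\end{gather*}
with all other pairs of generators commuting. To first order in $t-1$, these relations give the second (quadratic) Poisson bracket of the Toda lattice. The quantization of that bracket is studied by Babelon, Kozlowski, and Pasquier \cite{BKP}.

\begin{prop}\label{P:toda}
The map $\Phi$ factors through $\TT$.
\end{prop}
\begin{proof}
We omit $\Phi$ from the notation, and put $x_0=P_1-Y_0$ and $\Ad_m(O)=T_m^{-1}OT_m$. By Proposition \ref{P:comm} and \eqref{E:Z}, $\Ad_m$ fixes $P_1-Y_j$ for $j\le m$. Lemma \ref{L:comm} with $g=1$ and $f=u-z$ gives $\Ad_m(Y_j)=tY_j$ for $j\ge m$. Together with \eqref{E:TT}, this yields
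\begin{equation}\label{E:weights}
\Ad_m(x_i)=t^{[i>m]}x_i,\qquad\Ad_m(q_i)=t^{[i>m]+[i+1>m]}q_i,
\end{equation}
where $[\ ]$ is $1$ for a true statement and $0$ otherwise. Since $q_i^{-1}Oq_i=\Ad_{i-1}\Ad_{i+1}\Ad_i^{-2}(O)$, all the commutation relations of the $q_i$ follow.

By \eqref{E:P}, $[P_1,\mu_j]=(1-t)\mu_{j+1}$. Write $\dot O=[P_1,O]/(1-t)$; this derivation sends $\int\phi$ to $\int(\dot\phi+y\phi)$. For $1\le m<n$ and $r=n-m$, consider $\rho=\dot\phi_m+y\phi_m+q_m\phi_{m-1}$. As in the proof of \eqref{E:three}, it has degree less than $r$. By \eqref{E:moments}, $\int\rho y^j=0$ for $j<r$, so $\rho=0$ by Lemma \ref{L:unique}. Now $\int\rho y^r=0$ is the Toda equation $\dot Y_m=q_m$, that is,
\[
\sum_{0\le i\le m<j\le n}[x_i,x_j]=(1-t)q_m .
\]
By \eqref{E:weights}, the terms on the left lie in distinct joint eigenspaces of $\Ad_0,\dots,\Ad_{n-1}$, and $q_m$ lies in that of $[x_m,x_{m+1}]$. This gives the remaining relations.
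\end{proof}

Consider the left $\TT$-module $QH_t=\TT/\sum_{i=1}^n\TT E_i(n)$. At $t=1$ it is the Givental--Kim presentation \cite{GK} of the quantum cohomology of the flag manifold. The next theorem deforms Peterson's isomorphism \cite{LS0}. To localize a subspace of $\Frac(\Lambda)[[t-1]]$ at some invertible operators means to close it under their inverses.

\begin{theorem}\label{T:pet}
The module $QH_t$ has a $\Q[t^{\pm1}]$-basis $\{q_1^{b_1}\cdots q_{n-1}^{b_{n-1}}\Schub^q_w\mid b_i\ge0,\ w\in S_n\}$. The map $F\mapsto\Phi(F)\cdot1$ is injective on $QH_t$ and gives an isomorphism
\[
QH_t[q_1^{-1},\dots,q_{n-1}^{-1}]\;\cong\;\Lambda^{(k)}_t[B_{R_1}^{-1},\dots,B_{R_{n-1}}^{-1}] .
\]
Under it, the Hamiltonians $E_i(n)$ act as the commuting operators $P_i=h_i[(1-t)X]^\perp$.
\end{theorem}
\begin{proof}
By \eqref{E:chiZ} with $m=n$, $E_i(n)$ acts on every $\xi_v$ as $P_i$. In particular it kills $1$, so the map is defined on $QH_t$. Grade $\TT$ by $\deg x_i=1$ and $\deg q_i=2$. Since $q_i\TT=\TT q_i$, the module $QH_t/\sum_iq_iQH_t$ is a quotient of the coinvariant algebra of $S_n$, and so is spanned by the $\Schub_w^q$. By induction on degree, the proposed basis spans $QH_t$.

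By \eqref{E:rect}, $\Phi(q_i)\xi_v$ is a power of $t$ times $\xi_{v\tau_{i-1}\tau_{i+1}\tau_i^{-2}}$, and $\tau_{i-1}\tau_{i+1}\tau_i^{-2}$ is the translation by the $i$-th simple coroot. Let $b$ run over $\Z^{n-1}$ and $w$ over $S_n$. By \eqref{E:master}, the images of the $q^b\Schub^q_w$ are then, up to powers of $t$, the $\xi_v$ with $v$ in the non-extended affine symmetric group, each occurring once. These $v$ represent the cosets $\langle\pi\rangle\backslash\hS_n$, and $\xi_{\pi v}=\xi_v$ at $a=0$.

A suitable monomial in the $T_m$ carries any finitely many of these $\xi_v$ to distinct graded $k$-Schur functions, up to powers of $t$. So they are linearly independent. Both localizations are equal to their span.
\end{proof}

\appendix
\section{The specializations at $t=1$}\label{S:dict}
This appendix is not used in the proofs. At $t=1$ we have $\Theta_m=1$, and $\BB_r[g]$ is multiplication by the function \eqref{E:vac}. So $\Phi$ is a commutative substitution, rational in the $a_i$, $\beta_j$ and $H(a_i)$.

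For $\beta_j=0$, \eqref{E:groth} is the definition of the quantum double Schubert polynomials of Kirillov and Maeno \cite{KM}. Then \eqref{E:master} is the theorem of \cite{LS2}, up to the conventions used there for the sign of $a$, the transpose of symmetric functions, and Dynkin rotation.

Now let $\beta_j=1$ for all $j$. The relativistic Toda coordinates $z_i,Q_i$ of \cite{IINY} are given by
\[
1-x_i=z_i\,\frac{1-Q_i}{1-Q_{i-1}},\qquad q_i=Q_i(1-x_{i+1}),\qquad Q_0=Q_n=0 .
\]
Separating the subsets $J$ according to whether they contain $m$, one checks that \eqref{E:chi} is solved by
\[
\psi_m(u)=\sum_{J\subset[1,m]}\ \prod_{j\in J}\frac{-z_j}{1+u}\prod_{j\in J,\ j+1\notin J}(1-Q_j).
\]
Put $\eta_i=a_i/(1+a_i)$. Then $\partial_p(1+a_p)$ is the isobaric divided difference in the $\eta_i$, so $\Groth_w$ is the quantum double Grothendieck polynomial of Lenart and Maeno \cite{LeM}. Dividing \eqref{E:three} by $g_m(y)$ and setting $y=-1$ gives $\Phi(Q_m)=U_{m-1}U_{m+1}/U_m^2$.

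On the affine side, apply the automorphism $H(z)\mapsto H(z/(1+z))$ of $\Lambda$, and regard the $1+a_i$ as the characters of the torus. Translations then act by the $H(\eta_i)$, and the $\partial_p(1+a_p)$ are the Demazure operators that define the closed $K$-theoretic double $k$-Schur functions \cite{ISY}. So \eqref{E:master} and \eqref{E:rect} give the correspondence of Schubert representatives in \cite[Theorem 1.1]{IINY}, which is stated there after composing with the Dynkin flip.

\end{document}
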